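\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}
\newcommand{\e}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Steady breathers of mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A steady breather is a solution to mean curvature flow which returns, after some time, to a congruent copy of itself. Solitons which move rigidly do this trivially, and Magni and Mantegazza raised the question of whether there are other examples. We show that there are, in every dimension. In the plane, we assemble infinitely many Grim Reapers into an entire graph of bounded curvature whose shape changes periodically in time. In $\R^{n+1}$, $n\ge4$, we construct examples which are, in addition, strictly mean convex and of finite entropy. These are fronts which travel along a periodic minimal hypersurface.
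\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A geometric flow may be regarded as a dynamical system on a space of shapes. Its fixed points are the solitons and its periodic orbits are the \textsc{breathers}. Among the first applications of Perelman's monotonicity formulae was the theorem that every breather of the Ricci flow on a closed manifold is a soliton \cite{Pe}.

For mean curvature flow in Euclidean space, a breather is a solution two of whose timeslices are similar. It is called shrinking, steady or expanding according to the scale factor. Shrinking breathers are governed by Huisken's monotonicity formula \cite{Hu}. Magni and Mantegazza \cite{MM} used it to show that the compact ones are solitons, and Cheng and Zhang \cite{CZ} extended this to a large class of noncompact solutions.

Steady and expanding breathers are never compact, and much less is known about them. Magni and Mantegazza \cite[\S2]{MM} left open \emph{whether there are steady or expanding breathers other than solitons}. Rigidity theorems have been proved by Cheng and Zhang \cite{CZ} under a convexity hypothesis and, recently, by Miura and Rupp \cite{MR} under a finite energy hypothesis. In the other direction, Topping \cite[Remark 2]{To} found a nontrivial expanding breather. To our knowledge, the steady case has remained open. (See \cite{MR} for a recent account of the subject.)

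We settle it here. By a \textsc{steady breather} we shall mean a smooth mean curvature flow $\{\M_t\}_{t\in\R}$ of connected, properly embedded hypersurfaces of $\R^{n+1}$ such that
\[
\M_{t+T}=\mathcal I(\M_t)\quad\text{for all }t,
\]
for some $T>0$ and some isometry $\mathcal I$. We call it \textsc{nontrivial} if its timeslices are not all congruent. This excludes minimal hypersurfaces and all translating, rotating and screwing solitons.\footnote{Our examples are not shrinking or expanding solitons either, since $\sup_{\M_t}|\II|$ is positive, finite and periodic in $t$.}

We shall construct nontrivial steady breathers with bounded curvature for every $n\ge1$ (Theorem \ref{thm:plane} and Corollary \ref{cor:all}). They are entire graphs, and they come in families with arbitrarily many parameters. They also have infinite entropy, and their mean curvature changes sign, so one might still hope for rigidity among mean convex solutions of finite entropy. We shall see that this fails too when $n\ge4$ (Theorem \ref{thm:meanconvex}). We do not decide whether examples of finite entropy exist when $n=2$ or $3$. For $n=1$, the embedded ancient solutions of finite entropy have been classified by Choi, Seo, Su and Zhao \cite{CSSZ}.

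Both constructions have antecedents. Angenent and You \cite{AY} glued finitely many Grim Reapers into ancient solutions, and our planar examples are infinite analogues of theirs. Mramor and Payne \cite{MP} constructed mean convex ancient and eternal solutions out of unstable minimal hypersurfaces (see also \cite{Han}). Our mean convex examples leave a minimal hypersurface in the same way, but at different times in different places. In this they resemble the pulsating fronts of reaction-diffusion equations in periodic media \cite{BH}, and the exponential barriers which we use ahead of the front are customary for equations of Fisher--KPP type.

\subsection{Outline of the paper}
In \S\ref{sec:prelim}, we show that an ordered pair of eternal barriers encloses a canonical solution, which inherits every symmetry of the upper barrier. It therefore suffices to find periodic barriers which are close enough together to exclude solitons.

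In \S\ref{sec:plane}, we build such barriers around an infinite row of Grim Reapers.

In \S\ref{sec:minimal}, we obtain, by bifurcation, minimal hypersurfaces of $\R^5$ which are periodic in one direction without being invariant in that direction.

In \S\ref{sec:front}, we send a front along one of these hypersurfaces, and so obtain the mean convex examples.

\section{Preliminaries}\label{sec:prelim}

Both constructions concern equations on $\R^d\times\R$ of the form
\begin{equation}\label{eq:pde}
u_t=Q(u)\doteqdot a^{ij}(Du)u_{ij}+b(u),\qquad a^{ij}(p)\doteqdot\delta_{ij}-\frac{p_ip_j}{1+|p|^2},
\end{equation}
with $b$ smooth. When $b=0$, this is mean curvature flow for the graph of $u$. When $b(u)=-1/u$, it is mean curvature flow for the hypersurface $\{(x,X)\in\R^2\times\R^d:|x|=u(X)\}$.

\subsection{Interior estimates}
Set $P\doteqdot\partial_t-a^{ij}\partial_i\partial_j$ and $W\doteqdot\sqrt{1+|Du|^2}$. The evolution equation for $W$ is that of Ecker and Huisken \cite{EH}, with the additional term $b'(u)|Du|^2/W$. Thus,
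\begin{equation}\label{eq:W}
PW\le-\frac2Wa^{ij}W_iW_j+|b'(u)|W.
\end{equation}
Korevaar's argument \cite{Ko} now gives a gradient estimate.

\begin{lemma}\label{lem:grad}
Let $u$ solve \eqref{eq:pde} on $\overline B_1\times[-1,0]$. If $\operatorname{osc}u$, $|b(u)|$ and $|b'(u)|$ are bounded by $M\ge1$, then $|Du(0,0)|\le C(d,M)$.
\end{lemma}
\begin{proof}
Set $\eta\doteqdot e^{K\psi}-1$, where
\[
\psi\doteqdot\frac12+\frac{u-u(0,0)}{2M}-|X|^2+t.
\]
Then $\psi\le1$, $\psi(0,0)=\frac12$, and $\psi\le0$ on the parabolic boundary. So $\eta W$ has a positive maximum off the parabolic boundary, and at that point \eqref{eq:W} yields
\[
0\le P\eta+M\eta\le e^{K\psi}\big((2d+2)K-K^2a^{ij}\psi_i\psi_j+M\big).
\]
If $|Du|\ge8M$, then $a^{ij}\psi_i\psi_j\ge|D\psi|^2/W^2\ge1/(32M^2)$, which is impossible when $K=K(d,M)$ is large. Hence $\eta W\le(1+8M)e^K$ everywhere.
\end{proof}

Where the gradient is bounded, \eqref{eq:pde} is uniformly parabolic and all higher derivatives are bounded on smaller cylinders \cite{Li}. We refer to these bounds together as the \textsc{interior estimates}.

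\subsection{The largest solution below a barrier}
Sub- and supersolutions are understood to be continuous, and to satisfy their inequalities in the viscosity sense. Ours will be, locally, maxima of classical subsolutions and minima of classical supersolutions. The following is a form of Perron's method.

\begin{lemma}\label{lem:perron}
Suppose that $b$ and $b'$ are bounded, and let $u^-\le u^+$ be a subsolution and a supersolution of \eqref{eq:pde} on $\R^d\times\R$. There is a smooth solution $u$ on $\R^d\times\R$ with $u^-\le u\le u^+$ and the following properties.
\begin{enumerate}
\item If $u^+$ is invariant under the composition of an isometry of $\R^d$ with a time translation, then so is $u$.
\item If $u^+$ is nondecreasing in $t$, then so is $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u_j$ be the solution on $B_j\times(-j,j)$ which equals $u^+$ on the parabolic boundary. We recall why it exists. For smooth compatible data $f$, the height is bounded by the maximum principle. Since $B_j$ is convex, the functions $f\pm k^{-1}\log(1+k'(j-|X|))$, with $k'\gg k\gg1$, are barriers near $\partial B_j$. They bound the gradient on the boundary, and \eqref{eq:W} then bounds it everywhere. So the problem is solvable by the standard theory \cite{Li}. Continuous data are treated by uniform approximation, using the comparison principle and the interior estimates.

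By comparison, $u^-\le u_{j+1}\le u_j\le u^+$. By the interior estimates, the $u_j$ converge to a smooth eternal solution $u$. Any smooth eternal solution $v\le u^+$ satisfies $v\le u_j$ for all $j$, and hence $v\le u$. We obtain (1) by taking $v$ to be the image of $u$ under the symmetry and under its inverse. We obtain (2) by taking $v(\cdot,t)=u(\cdot,t-h)$ with $h>0$.
\end{proof}

\subsection{Bifurcation}\label{ssec:CR}
We will use the theorem of Crandall and Rabinowitz \cite{CR} in the following form. Let $\mathcal X,\mathcal Y$ be Banach spaces, and let $F$ be a smooth map from a neighbourhood of $(0,\omega_0)$ in $\mathcal X\times\R$ to $\mathcal Y$ with $F(0,\omega)\equiv0$. Suppose that $F_w(0,\omega_0)$ is Fredholm of index zero, that its kernel is spanned by $w_0\ne0$, and that $F_{w\omega}(0,\omega_0)w_0$ is not in its range. Then there are zeros $(w_\delta,\omega_\delta)$ of $F$ with $w_\delta=\delta w_0+o(\delta)$ and $\omega_\delta\to\omega_0$ as $\delta\to0$.

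\section{Breathers out of Grim Reapers}\label{sec:plane}

In this section, $d=1$ and $Q(u)=u_{xx}/(1+u_x^2)$. Given a sequence $\{t_k\}_{k\in\Z}$, consider the Grim Reapers
\[
G_k(x,t)\doteqdot(-1)^k\big(t_k-t+\log(2|\sin x|)\big),\quad x\in I_k\doteqdot(k\pi,(k+1)\pi).
\]
They move alternately down and up, and the $k$-th reaches the $x$-axis at about time $t_k$. If the $t_k$ are equally spaced, the configuration repeats itself periodically, up to a horizontal translation. We shall join its components into a single curve without losing this property.

\begin{theorem}\label{thm:plane}
There exists $\e_0>0$ with the following property. If $|t_{k+1}-t_k|\le\e_0$ for all $k$, then there is a smooth function $u:\R\times\R\to\R$ whose graphs $\Gamma_t$ evolve by curve shortening flow, have uniformly bounded curvature, and satisfy
\begin{equation}\label{eq:asym}
|u(x,t)-G_k(x,t)|\le C_\eta e^{t-t_k}
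\end{equation}
whenever $t\le t_k$, $x\in I_k$ and $\operatorname{dist}(x,\pi\Z)\ge\eta>0$.

If, moreover, $t_{k+2l}=t_k+T$ for all $k$, where $l\ge1$ and $T>0$, then
\[
\Gamma_{t+T}=\Gamma_t+(2l\pi,0),
\]
and $\Gamma_{t'}$ is congruent to $\Gamma_t$ only if $t'-t\in\frac{T}{2l}\Z$.
\end{theorem}

By \eqref{eq:asym}, distinct sequences give distinct solutions. The answer to the question of Magni and Mantegazza follows by taking products.

\begin{corollary}\label{cor:all}
For every $n\ge1$, there are nontrivial steady breathers in $\R^{n+1}$ which are entire graphs with uniformly bounded curvature.
\end{corollary}
\begin{proof}
Take $\Gamma_t\times\R^{n-1}$, with $t_k=k\e_0$. The second factor is the largest subspace along which the product is translation invariant. So a congruence of two such products induces a congruence of the curves.
\end{proof}

\subsection{The barriers}
We join neighbouring Grim Reapers using the explicit \textsc{hairclip} solution \cite{NIW},
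\[
h(x,t)\doteqdot\arcsinh(e^{-t}\sin x),\qquad h_t=\frac{h_{xx}}{1+h_x^2}=-\tanh h.
\]
For $t\le0$ and $x\in I_k$ with $\operatorname{dist}(x,\pi\Z)\ge\eta$,
\begin{equation}\label{eq:hair}
h(x,t)=(-1)^k\big(-t+\log(2|\sin x|)\big)+O_\eta(e^{2t}),
\end{equation}
and this expansion may be differentiated. In what follows, $\e_0\le1$ and all constants are independent of $\e_0$ and of the sequence.

On $J_k\doteqdot[k\pi-\frac\pi4,k\pi+\frac\pi4]$, define functions $\tau$ and $m$ to be the constants
\[
\tau_k\doteqdot\tfrac12(t_k+t_{k-1}),\qquad m_k\doteqdot\tfrac12(-1)^k(t_k-t_{k-1}).
\]
Between $J_k$ and $J_{k+1}$, let $(\tau,m)$ be a convex combination of $(\tau_k,m_k)$ and $(\tau_{k+1},m_{k+1})$, formed with a translate of one fixed smooth cutoff function. Then $m$, and the first two derivatives of $\tau$ and $m$, are $O(\e_0)$. Moreover,
\begin{equation}\label{eq:match}
m+(-1)^k\tau=(-1)^kt_k\quad\text{on }I_k,
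\end{equation}
since this holds at both ends of $I_k$. Fix a smooth function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and set
\[
\xi\doteqdot t-\tau(x),\qquad\bar u(x,t)\doteqdot\chi(\xi)m(x)+h(x,\xi).
\]

\begin{lemma}\label{lem:approx}
There is a constant $C_1$ such that
\[
|\bar u_t-Q(\bar u)|\le C_1e^{-|\xi|}\quad\text{and}\quad|\bar u_{xx}|\le C_1(1+\bar u_x^2).
\]
\end{lemma}
\begin{proof}
Where $\xi\ge0$, the functions $\bar u_t$ and $\bar u_{xx}$ are $O(e^{-\xi})$. Where $\xi\le0$ and $x\in J_k$, $\bar u$ is a translate of $h$. Where $\xi\le0$ and $x$ lies between $J_k$ and $J_{k+1}$, \eqref{eq:hair} and \eqref{eq:match} give $\bar u=G_k+O(e^{2\xi})$ in $C^2$. There, $G_k$ is a solution with bounded derivatives.
\end{proof}

The error is integrable in time, so it can be absorbed by a bounded vertical displacement.

\begin{lemma}\label{lem:barriers}
Set $g(\xi)\doteqdot2C_1\int_{-\infty}^\xi\sech s\,ds$. If $\e_0$ is small, then $\bar u+g(\xi)$ is a supersolution and $\bar u-g(\xi)$ is a subsolution.
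\end{lemma}
\begin{proof}
Let $w=\pm g(\xi)$. Since $|g''|\le g'\le2C_1$, we have $|w_x|+|w_{xx}|\le C\e_0g'\le1$. By the second estimate of Lemma \ref{lem:approx},
\[
|Q(\bar u+w)-Q(\bar u)|\le|w_{xx}|+C\frac{|\bar u_{xx}||w_x|}{1+\bar u_x^2}\le C\e_0g'.
\]
Since $g'\ge2C_1e^{-|\xi|}$, we conclude that
\[
\pm\big((\bar u+w)_t-Q(\bar u+w)\big)\ge(1-C\e_0)g'-C_1e^{-|\xi|}\ge0.\qedhere
\]
\end{proof}

\subsection{The solution}
Let $u$ be the solution which Lemma \ref{lem:perron} associates to these barriers. Then
\begin{equation}\label{eq:close}
|u-\bar u|\le C\min\{1,e^\xi\},
\end{equation}
and \eqref{eq:asym} follows from \eqref{eq:hair} and \eqref{eq:match}.

\begin{lemma}\label{lem:curv}
The curvature of $\Gamma_t$ is bounded, uniformly in $t$.
\end{lemma}
\begin{proof}
Let $\Lambda\ge2$ be a constant, to be chosen. Since $u$ is bounded on every set of the form $\{\xi\ge\text{const}\}$, the interior estimates bound the curvature on $\{\xi\ge-\Lambda\}$.

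Next, consider points with $\xi\le-2$, $x\in I_k$ and $\operatorname{dist}(x,\pi\Z)\ge\frac\pi8$. By \eqref{eq:asym} with $\eta=\frac\pi{16}$, the oscillation of $u$ is bounded on cylinders of a fixed size about such points. So the derivatives of $u$ are bounded there and, by interpolation, $|u_x-(G_k)_x|\le Ce^{\xi/2}$. As $(G_k)_x=(-1)^k\cot x$, we can choose $\Lambda$ so that
\begin{equation}\label{eq:steep}
(-1)^ku_x\ge\tfrac12
\end{equation}
whenever $\frac\pi8\le|x-k\pi|\le\frac\pi4$ and $t\le\tau_k-\Lambda$.

We claim that \eqref{eq:steep} holds on all of $J_k$ at these times. Given $\iota\in(0,\frac\pi8)$, consider $w\doteqdot(-1)^k(u(x+\iota,t)-u(x,t))$ on the interval where $x$ and $x+\iota$ lie in $J_k$. It solves a linear parabolic equation with no zeroth order term, and $w\ge\iota/2$ at the endpoints. For $x\in J_k$ and $\xi\le-1$,
\[
(-1)^k\bar u_x=\frac{|\cos x|}{\sqrt{e^{2\xi}+\sin^2x}}\ge\frac34.
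\]
So, by \eqref{eq:close}, $w\ge\iota/2$ at all sufficiently early times. The maximum principle gives $w\ge\iota/2$ for $t\le\tau_k-\Lambda$, which proves the claim.

Thus, for $t\le\tau_k-\Lambda$, the arc over $J_k$ is a graph over the vertical axis with slope at most $2$. Its endpoints move at bounded speed, and their heights differ by at least $\frac\pi{16}$ from that of any point with $|x-k\pi|\le\frac\pi8$. The interior estimates for this graph bound the curvature at the remaining points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
It remains to treat sequences with $t_{k+2l}=t_k+T$. In this case $\tau(x+2l\pi)=\tau(x)+T$ and $m(x+2l\pi)=m(x)$. So the barriers are invariant under $(x,t)\mapsto(x+2l\pi,t+T)$, and hence so is $u$.

Suppose that an isometry maps $\Gamma_t$ to $\Gamma_{t'}$, and set $c\doteqdot T/(2l\pi)$. At any fixed time, $|u|\le cx_++O(1)$ by \eqref{eq:close}. Together with \eqref{eq:asym}, this shows that the dilates $\lambda\Gamma_t$ converge as sets, as $\lambda\to0$, to $\{(x,y):|y|\le cx_+\}$. This is the union of a sector and the opposite ray. The linear part of the isometry preserves it, and therefore
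\[
u(x+x_0,t')=\pm u(x,t)+y_0
\]
for some $x_0$ and $y_0$. For $x\notin\pi\Z$, $u(x+2\pi i,t)$ tends to infinity with the sign of $\sin x$ as $i\to\infty$. It follows that $x_0=j\pi$ for some $j\in\Z$, and that the sign is $(-1)^j$. Evaluating at $x=k\pi+\frac\pi2$ and using \eqref{eq:asym}, we find that
\[
t_{k+j}-t_k=t'-t+(-1)^{k+j}y_0+o(1)\quad\text{as }k\to\infty.
\]
Averaging over $2l$ consecutive values of $k$ gives $t'-t=jT/(2l)$.
\end{proof}

\section{Periodic minimal hypersurfaces}\label{sec:minimal}

From now on, we write points of $\R^5$ as $(x,z,y)\in\R^2\times\R^2\times\R$ and consider hypersurfaces $\{|x|=\rho(z,y)\}$. So $d=3$ and
\[
Q(\rho)=a^{ij}(D\rho)\rho_{ij}-\frac1\rho.
\]
All functions will be radial in $z$. We set $r\doteqdot|z|$ and $\langle z\rangle\doteqdot\sqrt{1+r^2}$.

\subsection{The cross-section}
We begin with a well-known minimal hypersurface of $\R^4$, which is asymptotic to the cone over the Clifford torus \cite{Al}. It is given by the solution $\sigma(r)$, smooth at the origin of $\R^2$, to
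\begin{equation}\label{eq:sigma}
\frac{\sigma''}{1+\sigma'^2}+\frac{\sigma'}r=\frac1\sigma,\qquad\sigma(0)=1,\quad\sigma'(0)=0.
\end{equation}
We recall the properties that we need.

\begin{lemma}\label{lem:sigma}
The function $\sigma$ is defined and increasing on $[0,\infty)$. It satisfies $\sigma=r+O(r^{-1/2})$ as $r\to\infty$, and this expansion may be differentiated. Both $\sigma-r$ and $\sigma-r\sigma'$ change sign.
\end{lemma}
\begin{proof}
Set $p\doteqdot\sigma/r$ and $q\doteqdot\sigma'$, and let a dot denote $r\frac d{dr}$. Then
\[
\dot p=q-p,\qquad\dot q=(1+q^2)(p^{-1}-q).
\]
Since $\sigma''(0)=\frac12$, both $p$ and $q$ are positive for small $r$. Each square $[\Lambda^{-1},\Lambda]^2$ is forward invariant. After division by $1+q^2$, the vector field has negative divergence, so there are no periodic orbits. The only equilibrium is $(1,1)$, a stable focus with eigenvalues $\frac12(-3\pm i\sqrt7)$. By the Poincar\'e--Bendixson theorem, the orbit spirals into this point, and it does so at the rate $r^{-3/2}$. The claims follow.
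\end{proof}

The linearization of $Q$ at $\sigma$ is $J+\partial_y^2$, where $J=J_0+\sigma^{-2}$ and
\[
J_0w\doteqdot\frac{w''}{1+\sigma'^2}+\left(\frac1r-\frac{2\sigma'\sigma''}{(1+\sigma'^2)^2}\right)w'.
\]
Here $J_0$ is the radial part of a uniformly elliptic operator on $\R^2$ with bounded smooth coefficients. By \eqref{eq:sigma}, it is symmetric with respect to the measure $d\nu\doteqdot\sigma(1+\sigma'^2)^{-1/2}dz$.

Since $\sigma^{-2}\to0$, the essential spectrum of $J$ in $L^2(\nu)$ lies in $(-\infty,0]$. Dilation invariance gives $J(\sigma-r\sigma')=0$. As $\sigma-r\sigma'$ changes sign, the top of the spectrum, $\lambda$, is positive. It is therefore a simple eigenvalue, with a positive eigenfunction:
\[
J\varphi=\lambda\varphi,\qquad\varphi>0.
\]
By the maximum principle and the Schauder estimates, bounded solutions of $Jw=\lambda'w$ with $\lambda'>0$ decay exponentially, together with their derivatives. Consequently,
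\begin{equation}\label{eq:liouville}
\begin{gathered}
\text{a bounded solution of $Jw=\lambda'w$ vanishes if $\lambda'>\lambda$,}\\
\text{and is a multiple of $\varphi$ if $\lambda'=\lambda$.}
\end{gathered}
\end{equation}

\subsection{The periodic examples}
Periodic solutions bifurcate from $\sigma$ in the way that Delaunay surfaces bifurcate from the cylinder. Fix $\alpha\in(0,1)$, let $\vartheta$ be the coordinate on $S^1=\R/2\pi\Z$, and let $C^{k,\alpha}$ denote the uniform H\"older spaces on $\R^2\times S^1$.

\begin{proposition}\label{prop:periodic}
For small $\delta$, there are smooth solutions
\[
\rho_\delta(z,y)=\sigma(z)+w_\delta(z,\omega_\delta y)
\]
to $Q(\rho_\delta)=0$ such that, as $\delta\to0$, we have $\omega_\delta\to\sqrt\lambda$ and $w_\delta=\delta\varphi\cos\vartheta+o(\delta)$ in $C^{2,\alpha}$.
\end{proposition}
\begin{proof}
We work with functions which are even in $\vartheta$. Let $\mathcal Y$ be the space of $f$ with $\langle z\rangle^2f\in C^{0,\alpha}$. It splits as $\mathcal Y_0\oplus\mathcal Y_1$, where functions in $\mathcal Y_0$ are independent of $\vartheta$ and functions in $\mathcal Y_1$ have mean zero in $\vartheta$. Let $\mathcal X\doteqdot\mathcal X_0\oplus\mathcal X_1$, where
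\begin{align*}
\mathcal X_0&\doteqdot\{w=w(z):w(0)=0\text{ and }w,\ \langle z\rangle Dw,\ \langle z\rangle^2D^2w\in C^{0,\alpha}\},\\
\mathcal X_1&\doteqdot\{w:\textstyle\int w\,d\vartheta=0\text{ and }\langle z\rangle^2w\in C^{2,\alpha}\}.
\end{align*}
Writing $D=(D_z,\omega\partial_\vartheta)$, the equation to be solved is $F(w,\omega)=0$, where
\[
F\doteqdot a^{ij}(D\sigma+Dw)w_{ij}+\big(a^{ij}(D\sigma+Dw)-a^{ij}(D\sigma)\big)\sigma_{ij}+\frac w{\sigma(\sigma+w)}.
\]
Since $\sigma$ is comparable to $\langle z\rangle$ and $\langle z\rangle D^2\sigma\in C^{0,\alpha}$, this is a smooth map into $\mathcal Y$ for small $w\in\mathcal X$. Its derivative $F_w(0,\sqrt\lambda)=J+\lambda\partial_\vartheta^2$ respects the splittings.

We claim that $J:\mathcal X_0\to\mathcal Y_0$ is an isomorphism. Given $f\in\mathcal Y_0$, the ordinary differential equation $Jw=f$ has exactly one solution which is regular at the origin and vanishes there. By Lemma \ref{lem:sigma}, for large $r$ the equation reads
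\[
\ddot w+\big(1+O(r^{-3/2})\big)\dot w+\big(2+O(r^{-3/2})\big)w=(1+\sigma'^2)r^2f.
\]
The right hand side is bounded, and the characteristic roots $\frac12(-1\pm i\sqrt7)$ have negative real part. So $w$, $\dot w$ and $\ddot w$ are bounded. The H\"older bounds follow from the equation, and thus $w\in\mathcal X_0$.

Next, we claim that $J_0+\lambda\partial_\vartheta^2:\mathcal X_1\to\mathcal Y_1$ is an isomorphism. Its heat semigroup is the product of those of $J_0$ and $\lambda\partial_\vartheta^2$. Consider the norm $\sup\langle z\rangle^2|f|$. On functions of mean zero, the second factor is $O(e^{-\lambda t})$. The first is $O(e^{\lambda t/2})$ by the maximum principle, since $v\doteqdot(\Lambda^2+r^2)^{-1}$ satisfies $J_0v\le\frac\lambda2v$ when $\Lambda$ is large. So the semigroup decays exponentially. This gives injectivity. Integrating in time and applying the Schauder estimates gives surjectivity.

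Multiplication by $\sigma^{-2}$ is compact from $\mathcal X_1$ to $\mathcal Y_1$, so $F_w(0,\sqrt\lambda)$ is Fredholm of index zero. For $k\ge1$, the $k$-th Fourier coefficient of an element of its kernel solves $Jw=k^2\lambda w$. By \eqref{eq:liouville}, the kernel is spanned by $\varphi\cos\vartheta$. The range is orthogonal to this function with respect to $d\nu\,d\vartheta$, so it does not contain
\[
F_{w\omega}(0,\sqrt\lambda)(\varphi\cos\vartheta)=-2\sqrt\lambda\,\varphi\cos\vartheta.
\]
The proposition now follows from \S\ref{ssec:CR} and elliptic regularity.
\end{proof}

\section{Mean convex breathers}\label{sec:front}

Recall that a hypersurface $\M^n$ has finite entropy if and only if its area ratios $|\M\cap B_s(X)|/s^n$ are bounded, uniformly in $X$ and $s$.

\begin{theorem}\label{thm:meanconvex}
For every $n\ge4$, there is an eternal mean curvature flow $\{\M_t\}_{t\in\R}$ of properly embedded hypersurfaces of $\R^{n+1}$, diffeomorphic to $S^1\times\R^{n-1}$, with the following properties.
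\begin{enumerate}
\item The mean curvature is positive.
\item The second fundamental form and the entropy are bounded, uniformly in $t$.
\item There are $T>0$ and $\vec v\in\R^{n+1}$ such that $\M_{t+T}=\M_t+\vec v$ for all $t$.
\item $\M_{t'}$ is congruent to $\M_t$ only if $t'-t\in T\Z$.
\end{enumerate}
\end{theorem}

The solution will be a front which moves along the $y$-axis at a large speed $1/\e$. Ahead of the front, it is close to $\rho_\delta$. Behind the front, the neck of $\rho_\delta$ opens at the parabolic rate. We set
\[
\xi\doteqdot t-\e y,\qquad L\doteqdot2\pi/\omega_\delta,\qquad T\doteqdot\e L,
\]
and denote by $\J$ the linearization of $Q$ at $\rho_\delta$. Throughout, $\delta$ and $\e$ are small and positive, and the constants do not depend on them.

\subsection{The unstable mode}

\begin{lemma}\label{lem:mode}
For small $\delta$ and $\e$, there are $\mu>0$ and a function $\Phi(z,y)\ge0$, $L$-periodic in $y$, such that
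\[
(\partial_t-\J)(e^{\mu\xi}\Phi)=0.
\]
As $(\delta,\e)\to0$, we have $\mu\to\lambda$ and $\Phi\to\varphi$ in $C^{2,\alpha}$. There is also a fixed function $\Psi(z)$, bounded in $C^2$ and with $\inf\Psi>0$, such that
\[
(\partial_t-\J)(e^{2\mu\xi}\Psi)\ge e^{2\mu\xi}.
\]
\end{lemma}
\begin{proof}
In the variable $\vartheta=\omega_\delta y$, we seek $(\Phi,\mu)\in C^{2,\alpha}\times\R$ with
\begin{equation}\label{eq:mode}
e^{\e\mu y}\J(e^{-\e\mu y}\Phi)-\mu\Phi=0,\qquad\Phi(0,0)=\varphi(0).
\end{equation}
The operator has periodic coefficients, which depend continuously on $(\delta,\e)$ in $C^{0,\alpha}$. When $\delta=\e=0$, the pair $(\varphi,\lambda)$ is a solution, and the linearization there is
\[
(w,\beta)\mapsto\big((J+\lambda\partial_\vartheta^2-\lambda)w-\beta\varphi,\ w(0,0)\big).
\]
This map is Fredholm of index zero. Indeed, $J_0+\lambda\partial_\vartheta^2-\lambda$ is invertible from $C^{2,\alpha}$ to $C^{0,\alpha}$ by the maximum principle, and multiplication by $\sigma^{-2}$ is compact. It is also injective. For an element of the kernel, integration against $\varphi\,d\nu\,d\vartheta$ gives $\beta=0$. Applying \eqref{eq:liouville} to the Fourier coefficients then shows that $w$ is a multiple of $\varphi$, and so $w=0$. Thus the implicit function theorem solves \eqref{eq:mode}.

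The zeroth order coefficient in \eqref{eq:mode} is $\rho_\delta^{-2}-\mu+O(\e)$. This is at most $-\lambda/2$ for $r\ge r_*$, where $r_*$ is fixed. Since $\Phi$ is bounded, and is positive for $r\le r_*$, the maximum principle gives $\Phi\ge0$.

Finally, the set $\{\sigma^{-2}\ge\lambda\}$ is compact. So, for small $\gamma>0$,
\[
(2\lambda-J)(\varphi+\gamma)=\lambda\varphi+\gamma(2\lambda-\sigma^{-2})\ge\lambda\gamma.
\]
By continuity, $\Psi\doteqdot2(\varphi+\gamma)/(\lambda\gamma)$ has the required property.
\end{proof}

Write $|w|_2\doteqdot|w|+|Dw|+|D^2w|$, a pointwise quantity. The functions $a^{ij}(p)$ are bounded together with their derivatives, $D^2\rho_\delta$ is bounded, and $\rho_\delta\ge\frac12$. It follows that, wherever $w\ge0$,
\begin{equation}\label{eq:nonlinear}
|Q(\rho_\delta+w)-\J w|\le C\min\{|w|_2,|w|_2^2\}.
\end{equation}

\subsection{The barriers}
The length scale of the solution will be
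\[
\ell\doteqdot\sqrt{1+r^2+\xi_+}\,.
\]

\begin{proposition}\label{prop:barriers}
For small $\delta$ and $\e$, there are a subsolution $\rho^-$ and a supersolution $\rho^+$ on $\R^3\times\R$ such that
\[
\max\{\rho_\delta,C^{-1}\ell\}\le\rho^-\le\rho^+\le C\ell.
\]
The function $\rho^+$ is radial in $z$, nondecreasing in $t$, and invariant under $(y,t)\mapsto(y+L,t+T)$. Moreover, $\rho^+-\rho_\delta\to0$ as $\xi\to-\infty$.
\end{proposition}
\begin{proof}
Each barrier has two pieces, one for either side of the front.

\emph{The subsolution ahead of the front.} Set $w\doteqdot e^{\mu\xi}\Phi-Ke^{2\mu\xi}\Psi$. Where $w>0$, we have $Ke^{\mu\xi}\le\sup\Phi/\inf\Psi$, and hence $|w|_2\le Ce^{\mu\xi}$ with $C$ independent of $K$. There, by Lemma \ref{lem:mode} and \eqref{eq:nonlinear},
\[
w_t-Q(\rho_\delta+w)\le(C-K)e^{2\mu\xi}.
\]
We fix $K$ so large that this is negative. Then $V_1\doteqdot\rho_\delta+w_+$ is a subsolution, and $V_1\le\sigma+C$.

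\emph{The subsolution behind the front.} By Lemma \ref{lem:sigma}, $\sigma(r)/r$ attains its minimum, and this minimum is less than its limit at infinity. Let $r_1$ be the largest point where it is attained. Fix $\xi_0<0$ such that $Ke^{\lambda\xi_0}\Psi\le\varphi/2$ for $r\le2r_1$. Then there is $\theta>0$ such that, for all small $\delta$ and $\e$,
\[
V_1\ge\sigma+\theta\quad\text{on }\{r\le2r_1,\ \xi=\xi_0\}.
\]
Choose $R_0\in(1,2)$ so that $R_0\sigma(r/R_0)<\sigma(r)+\theta/2$ for $r\le2r_1$. By the choice of $r_1$, there is $\eta\in(0,\theta/4)$ such that
\[
\sigma(Rr_1)\ge R(\sigma(r_1)+2\eta)\quad\text{for all }R\ge R_0.
\]
For a constant $c\in(0,1)$, define
\[
R(\xi)\doteqdot\sqrt{R_0^2+c(\xi-\xi_0)},\qquad V_2\doteqdot R\big(\sigma(r/R)+\eta\big)
\]
on $\Omega\doteqdot\{\xi\ge\xi_0,\ r\le r_1R(\xi)\}$. These choices ensure that $V_2<V_1$ on $\partial\Omega$, provided that $\sup|w_\delta|<\eta$.

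If $R$ were constant, then \eqref{eq:sigma} would give
\[
Q(V_2)=\frac1R\left(\frac1{\sigma(r/R)}-\frac1{\sigma(r/R)+\eta}\right)\ge\frac{c_1}R
\]
on $\Omega$, with $c_1>0$ independent of $c$. Now $V_2$ is homogeneous of degree one in $(z,R)$. On $\Omega$, its first derivatives in these variables are therefore bounded, and its second derivatives are $O(1/R)$. Also, $|R'|+|R''|\le c/R$. So the dependence of $R$ on $t$ and $y$ changes $\partial_tV_2-Q(V_2)$ by at most $Cc/R$. Fixing $c$ small, we find that $V_2$ is a subsolution on $\Omega$.

Let $\rho^-$ equal $\max\{V_1,V_2\}$ on $\Omega$ and $V_1$ elsewhere. This is a subsolution, and $\rho^-\ge\rho_\delta\ge C^{-1}\langle z\rangle$. Since $V_2\ge R$ on $\Omega$, while $r\ge r_1R$ on $\{\xi\ge\xi_0\}\setminus\Omega$, we obtain $\rho^-\ge C^{-1}\ell$.

\emph{The supersolution ahead of the front.} Set $U_1\doteqdot\rho_\delta+w_1+w_2$, where
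\[
w_1\doteqdot e^{\mu\xi}\Phi+K_1e^{2\mu\xi}\Psi,\qquad w_2\doteqdot K_2e^{N\xi}.
\]
If $\e N\le1$, then $|w_2|_2\le3w_2$. For $w=w_1+w_2$, the minimum in \eqref{eq:nonlinear} is at most $4|w_1|_2^2+2|w_2|_2$. Therefore,
\[
\partial_tU_1-Q(U_1)\ge(K_1-C)e^{2\mu\xi}-CK_1^2e^{4\mu\xi}+(N-C)K_2e^{N\xi},
\]
where $C$ is independent of $K_1$, $K_2$ and $N$. We may assume that $\lambda/2\le\mu\le2\lambda$. Take $K_1\doteqdot C+1$ and $N\doteqdot C+1+8\lambda$, and require that $\e\le1/N$. The first term dominates the second when $\xi$ is less than some constant. Since $N>4\mu$, the third term dominates the second for all other $\xi$, once $K_2$ is large. So $U_1$ is a supersolution on $\R^3\times\R$. Clearly $U_1\ge V_1$. Since $V_2\le CR$, we may increase $K_2$ so that $U_1\ge V_2$ on $\Omega$.

\emph{The supersolution behind the front.} On $\{\xi\ge0\}$, consider $f\doteqdot\sqrt{1+r^2+4\xi}$. It satisfies
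\[
a^{ij}(p)f_{ij}\le\frac{a^{ij}(p)(f^2)_{ij}}{2f}\le\frac2f=f_t\quad\text{for every }p.
\]
So $U_2\doteqdot Af$ is a supersolution for every $A>0$. We choose $A$ so large that $U_2>U_1$ on $\{\xi=0\}$ and $U_2\ge\rho^-$ on $\{\xi\ge0\}$.

Let $\rho^+$ equal $U_1$ on $\{\xi\le0\}$ and $\min\{U_1,U_2\}$ on $\{\xi\ge0\}$. This is a supersolution with $\rho^-\le\rho^+\le C\ell$. It is nondecreasing in $t$ because $\Phi\ge0$. It has the stated invariance because $\xi$, $\rho_\delta$ and $\Phi$ do. The remaining assertions are clear.
\end{proof}

\subsection{The solution}

\begin{proof}[Proof of Theorem \ref{thm:meanconvex}]
Suppose first that $n=4$, and fix small $\delta,\e>0$. Since $\rho^-\ge\frac12$, we may modify $b(u)=-1/u$ for $u<\frac12$ so that Lemma \ref{lem:perron} applies. We obtain a smooth eternal solution $\rho$ with $\rho^-\le\rho\le\rho^+$. It is radial in $z$, nondecreasing in $t$, and invariant under $(y,t)\mapsto(y+L,t+T)$. The hypersurfaces
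\[
\M_t\doteqdot\{|x|=\rho(z,y,t)\}
\]
are properly embedded copies of $S^1\times\R^3$ which evolve by mean curvature flow. They satisfy (3) with $\vec v=Le_y$. As $t\to-\infty$, they converge to the minimal hypersurface $\mathcal N\doteqdot\{|x|=\rho_\delta\}$.

\emph{Mean convexity.} For the appropriate orientation, $H=\rho_t/W\ge0$. Suppose that $\rho_t$ vanishes somewhere at time $t_0$. By the strong maximum principle, it vanishes identically for $t\le t_0$, so that $\rho(\cdot,t_0)=\rho_\delta$. This is impossible, since $\rho_\delta$ is bounded on the $y$-axis and $\ell$ is not. This proves (1).

\emph{Curvature and entropy.} Fix a point of spacetime, and let $\ell_0\ge1$ be the value of $\ell$ there. On the backward parabolic cylinder of radius $\ell_0/8$ about this point, $|\ell^2-\ell_0^2|\le\ell_0^2/2$. The equation is scale invariant. So, after rescaling this cylinder to unit size, we have a solution which lies between two fixed positive constants. The interior estimates give
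\[
|D\rho|\le C\quad\text{and}\quad|D^2\rho|\le C/\ell.
\]
The principal curvatures of $\M_t$ are, up to sign, those of the graph of $\rho$ together with $1/(\rho W)$. Hence
\begin{equation}\label{eq:II}
\frac1{C\ell}\le|\II|\le\frac C\ell.
\end{equation}
A ball of radius $s$ in $\R^5$ projects into a ball of radius $s$ in the $(z,y)$-space, and it meets any round circle in an arc of length at most $2\pi s$. Since $W$ is bounded, $|\M_t\cap B_s(X)|\le Cs^4$. This proves (2).

\emph{Nontriviality.} Let $\mathcal I$ be an isometry with $\mathcal I(\M_t)=\M_{t'}$. By \eqref{eq:II}, if $c_*>0$ is small, then the subset $\{|\II|\ge c_*\}$ of each timeslice lies at finite Hausdorff distance from the positive $y$-axis. So the linear part of $\mathcal I$ fixes $e_y$. That is,
\[
\mathcal I(x,z,y)=(\mathcal I'(x,z),y+y_0)
\]
for an isometry $\mathcal I'$ of $\R^4$. In particular, $\mathcal I$ commutes with translation by $\vec v$, and thus $\mathcal I(\M_{t-jT})=\M_{t'-jT}$ for all $j$. Letting $j\to\infty$, we find that $\mathcal I(\mathcal N)=\mathcal N$.

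The projection to $\R^4$ of the subset $\{|\II|\ge c_*\}$ of $\mathcal N$ is nonempty, bounded and symmetric about the origin. Since $\mathcal I'$ preserves this set, it fixes its circumcentre, which is the origin. Consequently, the distance from the $y$-axis to the slice of $\mathcal N$ at height $y$ is invariant under $y\mapsto y+y_0$. As $\sigma'\ge0$ and $|\partial_rw_\delta|\le C\delta\min\{r,1\}$, we have $\rho_\delta\partial_r\rho_\delta\ge-C\delta r$. So $\rho_\delta^2+r^2$ increases with $r$, and the distance in question is
\[
\rho_\delta(0,y)=1+\delta\varphi(0)\cos(\omega_\delta y)+o(\delta).
\]
The first Fourier coefficient of this function is nonzero, so $y_0=jL$ for some $j\in\Z$. It follows that $\M_{t+jT}$ and $\M_{t'}$ differ by an isometry which fixes the origin. But the distance from $\M_t$ to the origin is strictly increasing in $t$, since $\rho_t>0$. Hence $t'=t+jT$, which proves (4).

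For $n>4$, we take the product with $\R^{n-4}$. Properties (1)--(3) are preserved. By \eqref{eq:II}, $\M_t$ does not split off a line, so (4) follows as in Corollary \ref{cor:all}.
\end{proof}

\end{document}
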